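\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\crs}{\mathop{\rm cr}\nolimits}
\newcommand{\erfi}{\mathop{\rm erfi}\nolimits}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cI}{{\cal I}}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{Spectral Shapes of the $k$--Body Embedded Gaussian Ensembles of
Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all limiting level densities of the $k$--body embedded
Gaussian unitary and orthogonal ensembles of $m$ Bosons or Fermions (up to
half filling) in $l$ single--particle states, for every way of sending the
matrix dimension to infinity. The $q$--normal law holds whenever $l$ and
$m$ both diverge, at whatever rates. It fails for Bosons when $l$ is fixed
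and $k/m$ tends to a number between zero and one. There we find another
family of laws and compute all their moments. For $l=2$ and $2k=m$, the
limit is Wegner's density of states of the lowest Landau level. The same
calculation gives the level density of the group--theoretical ensemble of
Pluha\v r and Weidenm\"uller, for the stretched coupling of any compact
simply connected Lie group. We also obtain the tails of these laws and the
leading term of the ground--state energy.
\end{abstract}

\section{Introduction}
\label{int}

The matrix of second moments of the $k$--body embedded unitary ensemble
EGUE($k$) was diagonalized for Fermions in Ref.~\cite{brw} and for Bosons
in Ref.~\cite{abrw}. Pluha\v r and Weidenm\"uller~\cite{pw}, cited below as
PW, explained this diagonalization by symmetry and defined embedded
ensembles for other compact groups. From the second moments they inferred
a tendency towards a Gaussian spectral shape for $k\ll m$, and towards a
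semicircle for $2k>m$. They did not determine the shape itself.

The shape is now known in several limits. For fixed $m,k$ and $l\to\infty$,
the moments were studied by Mon and French~\cite{mf} and by Small and
M\"uller~\cite{sm}. For Bosons with fixed $k,l$ and $m\to\infty$, the
spectrum is not ergodic~\cite{abrw}. Vyas and Kota~\cite{vk} proposed, on
the basis of low moments and numerical work, that the level density has the
$q$--normal form known from quantum spin glasses~\cite{es}. For fixed $m/l$
and $k^2/m$, that form was derived for the complex SYK model~\cite{bnr}
and, recently, for Fermionic and Bosonic EGUE($k$) by Tall and
Tomsovic~\cite{tt}. For dense Bosons, the review~\cite{kcv} lists it as an
expectation. We know of no calculation of the level density of the
group--theoretical ensemble of PW.

In the present paper we give the complete list of limiting level densities,
with proofs. The $q$--normal law needs no relation between $l$ and $m$
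beyond $l,m\to\infty$. For Bosons with fixed $l$, however, the passage from
Gaussian to semicircle occupies the whole range $0<k/m<1$ and runs through
laws which are not $q$--normal. Their moments are sums over pairings of
negative powers of a simple polynomial. This case is a special instance of
a formula for compact groups, with one factor for each positive root.

The ensembles are defined and the results stated in Section~\ref{ens}.
Section~\ref{mom} draws general consequences from the matrix of second
moments. The $q$--normal law is proved in Section~\ref{qno}, and the
formula for compact groups in Section~\ref{sem}. Section~\ref{weg} treats
the self--dual point $2k=m$, and Section~\ref{tai} the tails and the
ground--state energy. Section~\ref{con} contains a discussion. The two
limits with fixed $k$ and the orthogonal ensemble are treated in
Appendices.

\section{The Embedded Ensemble and its Limit Laws}
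\label{ens}

Let $\cH_k$ and $\cH_s$ carry irreducible unitary representations of a
compact group $G$, of dimensions $N_k$ and $N_s$. Let $\cH_m$ be an
invariant subspace of $\cH_k\otimes\cH_s$, with dimension $N$ and projector
$P$. Let $W$ be a Hermitean Gaussian matrix on $\cH_k$ with mean zero and
$\av{W_{ab}W_{cd}}=\delta_{ad}\delta_{bc}$, the overbar being the ensemble
average. Up to normalization, the ensemble of PW consists of the operators
\begin{equation}
H=\sigma\,P(W\otimes1)P \quad\mbox{on }\cH_m\;,\qquad \sigma^2=N_s/N\;.
\label{H}
\end{equation}
The law of $H$ is invariant under $G$. We write $\tr{X}$ for the trace
divided by the dimension, $\|X\|^2=\tr{X^\dagger X}$, and $(u|v)$ for the
scalar product of vectors. The level density $\rho$ is the probability
measure which gives weight $1/N$ to each eigenvalue of $H$.

For EGUE($k$) we have $G={\rm SU}(l)$ and $s=m-k$, and $\cH_t$ is the
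$t$--th symmetric power (Bosons, $\epsilon=+1$) or antisymmetric power
(Fermions, $\epsilon=-1$) of ${\mathbb C}^l$. We assume $l\ge2$ and
$1\le k\le m$. For Fermions we assume $2m\le l$, as do PW. The orthogonal
ensemble EGOE($k$) is obtained on replacing $W$ by $(W+W^T)/\sqrt2$, with
the transpose taken in the occupation--number basis.

A pairing $\mu$ is a permutation of $1,\ldots,2n$ consisting of $n$
disjoint transpositions, called chords. We place the points on a circle and
denote by $\crs(\mu)$ the number of crossing pairs of chords. Let $\gamma$
be the cycle $i\mapsto i+1$ (mod $2n$). For a subset $D$ of the chords, let
$\mu_D$ be their product. We define
\begin{equation}
F_\mu(\theta)=\sum_{D:\ \gamma\mu_D\ {\rm is\ a\ single\ cycle}}
\theta^{|D|}\;=\;1+\crs(\mu)\,\theta^2+{\rm O}(\theta^4)\;.
\label{F}
\end{equation}
The second form holds because $|D|$ must be even, and two chords contribute
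exactly when they cross. If $\crs(\mu)=0$, then $\gamma\mu_D$ has $|D|+1$
cycles and $F_\mu=1$. Otherwise $F_\mu(\infty)=\infty$. In combinatorics,
$F_\mu$ is known as the generating function of the quasi--trees of a chord
diagram.

Every sequence $(l,m,k)$ with $N\to\infty$ has a subsequence of one of the
four types listed in our first result.

\begin{theorem}
\label{T1}
Consider {\rm EGUE($k$)} or {\rm EGOE($k$)}. In cases (a)--(c), $\rho$
converges weakly in probability, and $\av\rho$ converges with all moments,
to the symmetric law with even moments $\cM_{2n}$ given as follows.
\begin{itemize}
\item[(a)] If $m,k$ are fixed and $l\to\infty$, then
\[
\cM_{2n}=\sum_\mu{\rm Prob}\,(I_a\cap I_{a'}=\emptyset
\mbox{ whenever the chords $a,a'$ cross})\;,
\]
where the $I_a$ are independent uniform $k$--subsets of $\{1,\ldots,m\}$.
\item[(b)] If $l,m\to\infty$ and
$k^2l/[m(l+\epsilon m)]\to\tau\in[0,\infty]$, then
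\[
\cM_{2n}=\sum_\mu q^{\crs(\mu)}\;,\qquad q=e^{-\tau}\;.
\]
This is the $q$--normal law.
\item[(c)] For Bosons with $l$ fixed, $k\to\infty$ and
$k/(m-k)\to\theta\in[0,\infty]$,
\[
\cM_{2n}=\sum_\mu F_\mu(\theta)^{-(l-1)}\;.
\]
For $l=2$ and $\theta=1$, this law has the density
\begin{equation}
\frac{2}{\pi^{3/2}}\,\frac{e^{E^2}}{1+(\erfi E)^2}\;,\qquad
\erfi E=\frac{2}{\sqrt\pi}\int_0^Ee^{y^2}{\rm d}y\;.
\label{wegner}
\end{equation}
\item[(d)] For Bosons with $l,k$ fixed and $m\to\infty$, the limit is
random. For each value of the interaction matrix $W$, it is the
distribution of $(z^{\otimes k}|Wz^{\otimes k})$ with $z$ uniform on the
unit sphere of ${\mathbb C}^l$.
\end{itemize}
\end{theorem}

Parts (a) and (d) are known in substance~\cite{abrw,mf,sm,cc,lieb} and are
proved here to complete the list. Part (b) extends Ref.~\cite{tt}. Part (c)
follows from a result for general groups, which we state next.

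Let $G$ be a compact, connected, simply connected Lie group with
fundamental weights $\omega_i$, and fix a nonempty set $\cI$ of indices.
Let $\cH_k$ and $\cH_s$ have the highest weights
$f_k=\sum_{i\in\cI}k_i\omega_i$ and $f_s=\sum_{i\in\cI}s_i\omega_i$. Let
$\cH_m$ be the component with highest weight $f_m=f_k+f_s$ (the stretched
coupling). The weights depend on a parameter $L\to\infty$. We assume that
$k_i/L$ and $s_i/L$ converge, and that $(k_i+s_i)/L$ has a positive limit
for every $i\in\cI$. Let $\Delta$ be the set of positive roots not
orthogonal to $f_m$. For $\alpha\in\Delta$ put
\begin{equation}
x_\alpha=\lim\frac{(f_k,\alpha)}{(f_m,\alpha)}\;,\qquad
\theta_\alpha=\frac{x_\alpha}{1-x_\alpha}\in[0,\infty]\;.
\label{x}
\end{equation}
By Weyl's dimension formula, $N$ is of order $L^{|\Delta|}$ and
\begin{equation}
\sigma^2\to\sigma_\infty^2=\prod_{\alpha\in\Delta}(1-x_\alpha)\;.
\label{sig}
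\end{equation}

\begin{theorem}
\label{T2}
(i) The average level density converges, with all moments, to the symmetric
law $\nu$ with
\begin{equation}
\cM_{2n}=\sum_\mu\prod_{\alpha\in\Delta}\frac1{F_\mu(\theta_\alpha)}\;.
\label{main}
\end{equation}
If $N_k\to\infty$, then $\rho\to\nu$ weakly in probability.

(ii) If all $\theta_\alpha<\infty$, then $\nu$ has a density bounded by
$(2\pi\sigma_\infty^2)^{-1/2}$, and
\begin{equation}
\lim_{E\to\infty}E^{-2}\ln\nu([E,\infty))=-\frac1{2\sigma_\infty^2}\;.
\label{tail}
\end{equation}

(iii) If all $\theta_\alpha\in(0,\infty)$, the extreme eigenvalues of $H$,
divided by $\sigma_\infty\sqrt{2\ln N}$, converge in probability to $\pm1$.
\end{theorem}

For Bosons, $f_t=t\omega_1$. The set $\Delta$ has $l-1$ elements, all with
$\theta_\alpha=\theta$, and Eq.~(\ref{main}) gives the moments in
Theorem~\ref{T1}(c).

\section{The Matrix of Second Moments}
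\label{mom}

We define the embeddings $J_k(Y)=P(Y\otimes1)P$ and $J_s(Y)=P(1\otimes Y)P$.
By Schur's lemma, both partial traces of $P$ are multiples of the unit
matrix. Hence both maps $J$ preserve normalized traces. Since
$J(Y)^\dagger J(Y)\le J(Y^\dagger Y)$, they are contractions for
$\|\cdot\|$. The adjoint of $J_s$ is $J_s^\dagger(X)=\sigma^2\Tr_kX$, where
$\Tr_k$ is the partial trace over $\cH_k$. The matrix of second moments,
regarded as a map on operators, is therefore
\begin{equation}
\Phi(X)=\av{HXH}=\sigma^2P(1\otimes\Tr_kX)P=J_sJ_s^\dagger(X)\;.
\label{Phi}
\end{equation}
Thus $0\le\Phi\le1$ as a self--adjoint map, and $\av{H^2}=\Phi(1)=1$.

We first settle ergodicity. Let $f$ have Lipschitz constant one. By the
Hoffman--Wielandt inequality, a change $\delta W$ of $W$ changes
$\tr{f(H)}$ by at most
$\sigma\|\delta W\|=\sigma N_k^{-1/2}(\Tr\delta W^2)^{1/2}$. The Gaussian
Poincar\'e inequality~\cite{blm} gives
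\begin{equation}
{\rm Var}\,\tr{f(H)}\le\sigma^2/N_k\;,
\label{erg}
\end{equation}
with equality for $f(E)=E$. In both theorems $\sigma\le1$, and in cases
(a)--(c) we have $N_k\to\infty$. It thus suffices to study $\av\rho$.

We use the noncommutative Khintchine inequality~\cite{buc} in the following
form. If $B$ is a Hermitean matrix with jointly Gaussian elements of mean
zero, and $\av{B^2}=v\cdot1$, then
\begin{equation}
\av{\tr{B^{2n}}}\le(2n-1)!!\,v^n\;,\qquad \av{\tr{e^{tB}}}\le e^{vt^2/2}\;.
\label{khi}
\end{equation}
By Carleman's criterion, convergence of the moments of $\av\rho$ then
implies weak convergence. By H\"older's inequality, a product $Y$ of at
most $2n$ matrices, each distributed like $H$, obeys $\av{\|Y\|^2}\le C_n$.
Here and below, $C_n$ denotes constants which depend only on $n$.

The odd moments of $\av\rho$ vanish. Given a pairing $\mu$, we attach an
independent copy $H_a$ of $H$ to each chord $a$, and write $a(i)$ for the
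chord containing $i$. Wick's theorem reads
\begin{equation}
\av{\tr{H^{2n}}}=\sum_\mu w(\mu)\;,\qquad
w(\mu)=\av{\tr{H_{a(1)}\cdots H_{a(2n)}}}\;.
\label{wick}
\end{equation}
In particular, $\av{\tr{H^4}}=2+Q$ with $Q=\av{\tr{H\Phi(H)}}$.

As in Ref.~\cite{tt}, we try to remove the chords one at a time. Let
$X_j=H_1\cdots H_j$ be a product of independent copies, so that
$\av{\|X_j\|^2}=1$. For $0\le q\le1$ put
\begin{equation}
\delta_j(q)^2=\av{\|\Phi(X_j)-q^jX_j\|^2}\;,\qquad \delta_0(q)=0\;.
\end{equation}
Choose in $\mu$ a chord $\{i<i'\}$ with minimal $i'-i$. The $j$ points
between its ends belong to distinct chords, and these are the chords which
cross it. Let $\mu'$ be the pairing without the chosen chord. Then
$w(\mu)=\av{\tr{\Phi(X_j)Y}}$ and $w(\mu')=\av{\tr{X_jY}}$, with the same
product $Y$. The Schwarz inequality gives
$|w(\mu)-q^jw(\mu')|\le C_n\delta_j(q)$. By induction,
\begin{equation}
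|w(\mu)-q^{\crs(\mu)}|\le C_n\max_{j<n}\delta_j(q)\;.
\label{remove}
\end{equation}

To estimate $\delta_j$, let $H'$ be an independent embedded ensemble on the
same space $\cH_m$, with map $\Phi'$. We average
$\tr{X_j^\dagger H'X_jH'}$ first over $H'$, or first over $X_j$. This gives
\begin{equation}
\av{\tr{X_j^\dagger\Phi'(X_j)}}=\av{\tr{H'\Phi^j(H')}}\;.
\label{swap}
\end{equation}
Take $\Phi'=\Phi$ and $j\ge1$. Since $0\le\Phi\le1$, we obtain
\begin{equation}
\delta_j(0)^2\le\av{\tr{H\Phi^j(H)}}\le Q\;,\qquad
\delta_j(1)^2\le1-\av{\tr{H\Phi^j(H)}}\le j(1-Q)\;.
\label{four}
\end{equation}
Hence, for every ensemble of the form~(\ref{H}), $\av\rho$ tends to the
semicircle if and only if $Q\to0$, and to the Gaussian if and only if
$Q\to1$. (For necessity, note that by Eq.~(\ref{khi}) weak convergence
implies convergence of moments.)

Finally, $Q$ decreases with the rank of the interaction. Let $k=k'+r$ and
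$s'=r+s$, with $\cH_m$ fixed. For the stretched coupling, this means
$f_k=f_{k'}+f_r$ and $f_{s'}=f_r+f_s$ with all weights dominant. We regard
$\cH_m$ as a subspace of $\cH_{k'}\otimes\cH_r\otimes\cH_s$. Then
$J_s=J_{s'}J$, where the contraction $J$ embeds operators on $\cH_s$ into
operators on $\cH_{s'}$. Equation~(\ref{Phi}) gives $\Phi_k\le\Phi_{k'}$.
The quantity $\av{\tr{HH'HH'}}$ is symmetric in the two ensembles. Using
the inequality once for each of them, we find
\begin{equation}
Q(k)\le Q(k')\;.
\label{mono}
\end{equation}

\section{The $q$--Normal Law}
\label{qno}

In this Section we prove Theorem~\ref{T1}(b) for EGUE($k$). We need the
eigenvalue expansion of Refs.~\cite{brw,abrw,pw}. The operators on $\cH_m$
decompose under SU($l$) into inequivalent irreducible subspaces $g_b$ of
bodyness $b=0,\ldots,m$, with projectors $\Pi_b$ and dimensions
$M_b=N_b^2-N_{b-1}^2$ (where $N_{-1}=0$). The $r$--body operators form the
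sum of the $g_b$ with $b\le r$. On $g_b$, the map $\Phi_k$ is
multiplication by $\phi_k(b)=\Lambda^b/\Lambda^0$, where
$\Lambda^b=\binom{m-b}{k}\binom{l+m+b-1}{k}$ for Bosons and
$\Lambda^b=\binom{m-b}{k}\binom{l-m+k-b}{k}$ for Fermions. Writing out the
binomials, we combine both cases into
\begin{equation}
\phi_k(b)=\prod_{t=s+1}^m\Bigl(1-\frac{c_b}{c_t}\Bigr)\;,\qquad
c_t=t\,\bigl(l+\epsilon(t-1)\bigr)\;.
\label{phi}
\end{equation}
For $0\le t\le m$ the $c_t$ increase, with $c_1=l$, $c_m\ge ml/2$ and
$c_t/c_m\ge(t/m)^2$.

Fix $j\ge1$. The numbers $\av{\|\Pi_bX_j\|^2}$ form a probability
distribution for $b$. We denote its mean values by $[\,\cdot\,]$. Then
\begin{equation}
\delta_j(q)^2=\bigl[(\phi_k(b)-q^j)^2\bigr]\;.
\label{del}
\end{equation}
In Ref.~\cite{tt}, $b$ is replaced by its largest value $jk$. For dense
Bosons that replacement is not valid. Instead, we compute the mean and
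bound the variance of $u=c_b/c_m$. This is possible because
\[
\phi_1(b)=1-u\;,\qquad\phi_2(b)=(1-u)(1-\kappa u)\;,\qquad
\kappa=c_m/c_{m-1}\ge1\;.
\]

Let $H'$ have rank $r=1$ or $2$, and put $p_r(i)=\av{\|\Pi_iH'\|^2}$. These
numbers sum to one, and Eq.~(\ref{swap}) becomes
\begin{equation}
[\phi_r(b)]=\sum_{i=0}^rp_r(i)f(c_i)\;,\qquad
f(y)=\prod_{t=s+1}^m(1-y/c_t)^j\;.
\label{probe}
\end{equation}
We write $p=p_1(1)$. Since $p_1(0)=N_{m-1}/(Nl)\le1/l$ by
Eq.~(\ref{erg}), we have $p\to1$. Define $a$ and $a'$ by
\[
f(y)=1-ay+a'y(y-l)\qquad\mbox{for }y=0,c_1,c_2\;.
\]
For $r=1$, Eq.~(\ref{probe}) gives
\begin{equation}
[u]=p\,(1-f(l))=p\,l\,a\;.
\label{u1}
\end{equation}
The special case $k=2$, $j=1$ of this identity is
$\sum_ip_2(i)c_i=pl(1+\kappa-\kappa l/c_m)$. We insert both results into
Eq.~(\ref{probe}) for $r=2$. The terms $(1+\kappa)pla$ cancel, and there
remains
\begin{equation}
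[u^2]=\frac{p\,l^2a}{c_m}+\frac{a'}{\kappa}\,p_2(2)\,c_2(c_2-l)\;.
\label{u2}
\end{equation}

Suppose first that $\tau<\infty$. Then $k^2l/c_m\to\tau$. Since
$c_m/(lm^2)\le1/l+1/m$, it follows that $k/m\to0$ and $c_{s+1}/c_m\to1$.
The sum $\Gamma=\sum_{t=s+1}^m1/c_t$ therefore obeys
\begin{equation}
\Gamma\sim k/c_m\;,\qquad l\Gamma\to0\;,\qquad c_ml\Gamma^2\to\tau\;.
\label{Gam}
\end{equation}
From $1-jl\Gamma\le f(l)\le e^{-jl\Gamma}$ we get $a\le j\Gamma$ and
$a\sim j\Gamma$. On $[0,c_2]$ all factors of $f$ lie in $[0,1]$, so that
$0\le f''\le(j\Gamma)^2$. As $a'$ is a second divided difference of $f$, we
have $0\le a'\le(j\Gamma)^2/2$. Also $c_2(c_2-l)\le2(l+2)^2$.
Equations~(\ref{u1})--(\ref{Gam}) now yield
\[
[\Gamma c_b]\to j\tau\;,\qquad
[(\Gamma c_b)^2]\le j\,(c_ml\Gamma^2)(l\Gamma)
+j^2\bigl(c_m(l+2)\Gamma^2\bigr)^2\to(j\tau)^2\;.
\]
Thus $\Gamma c_b\to j\tau$ in probability. Moreover $[u]\le jl\Gamma\to0$,
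so $c_b/c_{s+1}\to0$ in probability. By Eq.~(\ref{phi}),
$\phi_k(b)\to e^{-j\tau}$ in probability. Since $0\le\phi_k\le1$,
Eq.~(\ref{del}) gives $\delta_j(e^{-\tau})\to0$, and Eq.~(\ref{remove})
gives the assertion.

For $\tau=\infty$, fix $\tau'>0$ and put
$k'=\lceil(\tau'c_m/l)^{1/2}\rceil$. Then $k'^2l/c_m\to\tau'$, and
eventually $k'\le k$. By Eq.~(\ref{mono}) and the case just proved,
$\limsup Q(k)\le e^{-\tau'}$. Hence $Q\to0$, and the limit is the
semicircle.

\section{The Semiclassical Limit for a Compact Group}
\label{sem}

We turn to Theorem~\ref{T2}(i). Here the weight of a pairing does not
factorize over crossings, and we compute $w(\mu)$ directly with coherent
states~\cite{lieb}. We assume at first that all $x_\alpha<1$. Then
$s_i\ge cL$ for $i\in\cI$ and large $L$, where $c$ denotes positive
constants independent of $L$.

Let $v_f$ be a unit vector of highest weight $f=\sum_{i\in\cI}n_i\omega_i$,
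and let $K_f(g,g')=(gv_f|g'v_f)$. Since $v_{f+f'}=v_f\otimes v_{f'}$, we
have $K_f=\prod_iK_{\omega_i}^{n_i}$. We abbreviate the labels
$f_k,f_s,f_m$ by $k,s,m$. Schur's lemma gives
\begin{equation}
P=N\int{\rm d}g\,|gv_m)(gv_m|\;,\qquad v_m=v_k\otimes v_s\;.
\label{res}
\end{equation}
We insert this for each of the $2n$ projectors in Eq.~(\ref{wick}) and use
$\av{(u_1|Wu_2)(u_3|Wu_4)}=(u_1|u_4)(u_3|u_2)$. The result is the exact
formula
\begin{equation}
w(\mu)=\sigma^{2n}N^{2n-1}\int\prod_{i=1}^{2n}{\rm d}g_i\,
K_k(g_i,g_{\gamma\mu(i)})\,K_s(g_i,g_{\gamma(i)})\;.
\label{exact}
\end{equation}
Let $G_0$ be the subgroup which fixes the rays of all $v_{\omega_i}$,
$i\in\cI$. The integrand depends only on the cosets of the $g_i$ in
$G/G_0$, and it is invariant under a common left translation. We may
therefore set $g_{2n}=1$ and drop that integration.

Choose root vectors $e_\alpha$ such that $[e_\alpha,e_\alpha^\dagger]$ is
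the coroot $\alpha^\vee$. The elements
$g(z)=\exp\sum_{\alpha\in\Delta}(z_\alpha e_\alpha^\dagger-z_\alpha^*e_\alpha)$
define a chart of $G/G_0$ near the origin. The vectors
$e_\alpha^\dagger v_\omega$ are orthogonal to each other and to $v_\omega$,
and have squared length $(\omega,\alpha^\vee)$. Taylor expansion gives, for
$\omega=\omega_i$,
\begin{equation}
\ln K_\omega(g(z),g(z'))=\sum_{\alpha\in\Delta}(\omega,\alpha^\vee)
\Bigl(z_\alpha^*z'_\alpha-\frac{|z_\alpha|^2+|z'_\alpha|^2}{2}\Bigr)
+{\rm O}(|z|^3+|z'|^3)\;.
\label{taylor}
\end{equation}
The function $\prod_{i\in\cI}|K_{\omega_i}(1,g)|$ attains its maximum $1$
only on $G_0$. By Eq.~(\ref{taylor}), the maximum is nondegenerate on
$G/G_0$. With $d$ an invariant Riemannian distance on this compact
manifold, it follows that
\begin{equation}
|K_f(g,g')|\le\exp\bigl\{-c\,(\min_{i\in\cI}n_i)\,d(g,g')^2\bigr\}\;.
\label{decay}
\end{equation}

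The factors $K_s$ in Eq.~(\ref{exact}) link all points in one cycle. By the
triangle inequality, the integrand is thus bounded in modulus by
$\exp\{-cL\sum_id(g_i,1)^2\}$, with $c$ depending on $n$. The region
outside the chart contributes an exponentially small amount. Inside the
chart we put $z_\alpha=\zeta_\alpha(f_m,\alpha^\vee)^{-1/2}$. The bound is
then a fixed Gaussian in $\zeta$, and dominated convergence applies.

Up to a bounded factor which tends to one, the measure $N{\rm d}g$ becomes
a constant times $\prod_\alpha{\rm d}^2\zeta_\alpha/\pi$. That constant
also tends to one, because $N\int{\rm d}g\,|K_m(1,g)|^2=1$ and
$|K_m(1,g)|^2\to e^{-|\zeta|^2}$. For fixed $\zeta$, the cubic terms of
Eq.~(\ref{taylor}) contribute ${\rm O}(L^{-1/2})$ to the exponent. The
integrand therefore tends to
$\prod_\alpha\exp\{-\zeta_\alpha^\dagger A(x_\alpha)\zeta_\alpha\}$, where
$\zeta_\alpha$ now has one component for each point $i$, the last one being
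zero, and
\begin{equation}
A(x)=1-xR_{\gamma\mu}-(1-x)R_\gamma\;,\qquad
(R_\beta)_{ii'}=\delta_{\beta(i),i'}\;.
\end{equation}
Let $A'(x)$ be $A(x)$ without its last row and column. Its Hermitean part
is positive definite, since ${\rm Re}\,\zeta^\dagger A(x)\zeta\ge
\frac12(1-x)\sum_i|\zeta_i-\zeta_{\gamma(i)}|^2$. The Gaussian integrals
and Eq.~(\ref{sig}) give
\begin{equation}
w(\mu)\to\prod_{\alpha\in\Delta}\frac{(1-x_\alpha)^n}{\det A'(x_\alpha)}\;.
\label{det}
\end{equation}

It remains to evaluate the determinant. With ${\bf e}_i$ the unit column
vectors,
\[
A(x)=1-R_\gamma+\sum_{a=\{i,i'\}}x\,({\bf e}_i-{\bf e}_{i'})
({\bf e}_{\gamma(i)}-{\bf e}_{\gamma(i')})^T\;.
\]
Each chord $a$ contributes a matrix of rank one. If we give each chord its
own variable $x_a$, then $\det A'$ is affine in every $x_a$, and is
determined by its values for $x_a\in\{0,1\}$. Let $x_a=1$ for $a\in D$ and
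$x_a=0$ otherwise. Then $A=1-R_{\gamma\mu_D}$. If $\gamma\mu_D$ is a single
cycle, the truncated permutation matrix is nilpotent and $\det A'=1$.
Otherwise some cycle avoids the point $2n$, and $\det A'=0$. Hence
\[
\det A'(x)=\sum_{D:\ \gamma\mu_D\ {\rm single\ cycle}}
x^{|D|}(1-x)^{n-|D|}=(1-x)^nF_\mu\Bigl(\frac{x}{1-x}\Bigr)\;.
\]
Together with Eq.~(\ref{det}), this proves Eq.~(\ref{main}).

Suppose now that $x_\alpha=1$ for some $\alpha$. We keep $f_m$ fixed and
replace each $k_i$ by $\lfloor(1-\eta)k_i\rfloor$, with $0<\eta<1$. The
result just proved applies to the new ensemble, and Eq.~(\ref{mono}) gives
$\limsup Q\le\eta^2/(1-\eta)^2$. Thus $Q\to0$ and the limit is the
semicircle, again in agreement with Eq.~(\ref{main}). Convergence in
probability follows in all cases from Eq.~(\ref{erg}).

\section{The Self--Dual Point}
\label{weg}

For $l=2$ and $\theta=1$, the moments are $\cM_{2n}=\sum_\mu1/F_\mu(1)$.
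The number $F_\mu(1)$ counts the Euler circuits of the directed graph
obtained from the circle by contracting the chords. Inverse numbers of
Euler circuits also govern Wegner's calculation~\cite{weg} for the lowest
Landau level in a white--noise potential (see also Ref.~\cite{mp}), and the
density~(\ref{wegner}) is his. For completeness we carry out the summation.

Fix a pairing $\mu$, and let $Z_\mu$ be the group of the $2^n$ permutations
$\mu_D$. A coset $\beta Z_\mu$ contains a $2n$--cycle if and only if
$\beta$ and $Z_\mu$ generate a transitive group. Indeed, in the transitive
case a chord joining two different cycles exists as long as there are
several cycles, and multiplication by that chord merges them. Let $t_n$ be
the number of such permutations $\beta$.

We give each pair $(\beta,\mu)$, with $\beta$ a $2n$--cycle, a weight equal
to the inverse of the number of $2n$--cycles in $\beta Z_\mu$. For fixed
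$\beta$ the weights sum to $\cM_{2n}$, because $\beta$ is conjugate to
$\gamma$. For fixed $\mu$ they sum to $t_n/2^n$. Therefore
\[
(2n-1)!\,\cM_{2n}=(2n-1)!!\,\frac{t_n}{2^n}\;,\qquad\mbox{or}\qquad
\frac{\cM_{2n}}{2n}=\frac{t_n}{4^nn!}\;.
\]
For an arbitrary permutation $\beta$, the orbits of the group generated by
$\beta$ and $Z_\mu$ partition the $n$ chords. This gives the identity of
formal series $\sum_{n\ge0}(2n)!\,y^n/n!=\exp\sum_{n\ge1}t_ny^n/n!$. With
$y=1/(4z^2)$ we obtain
\begin{equation}
\sum_{n\ge1}\frac{\cM_{2n}}{2n\,z^{2n}}
=\ln\sum_{n\ge0}\frac{(2n-1)!!}{2^nz^{2n}}\;.
\label{formal}
\end{equation}

The last sum is the asymptotic series, for $z\to i\infty$, of
$z{\cal G}(z)$, where
${\cal G}(z)=\pi^{-1/2}\int{\rm d}y\,e^{-y^2}/(z-y)$. In the upper half
plane, $-\pi<\arg{\cal G}<0$. On the real axis,
${\cal G}(E+i0)=\sqrt\pi\,e^{-E^2}(\erfi E-i)$. Let $\nu_0$ be the law with
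density~(\ref{wegner}), which is the derivative of
$\pi^{-1}\arctan\erfi E$. Then
$\arg{\cal G}(E+i0)=-\pi\nu_0([E,\infty))$. The analytic functions
$\ln{\cal G}(z)$ and $-\int\ln(z-y)\,{\rm d}\nu_0(y)$ thus have bounded
imaginary parts with the same boundary values. They differ by a constant,
and $z\to i\infty$ shows that the constant is zero. Hence
\[
\ln\bigl(z{\cal G}(z)\bigr)=-\int\ln(1-y/z)\,{\rm d}\nu_0(y)\;.
\]
Comparison with Eq.~(\ref{formal}) shows that the $\cM_{2n}$ are the
moments of $\nu_0$.

\section{Tails and the Ground--State Energy}
\label{tai}

We prove parts (ii) and (iii) of Theorem~\ref{T2}. Gaussian tails and
bounded densities are known for broadened Landau levels~\cite{bhl,hlw}, and
our proof of the density bound follows Ref.~\cite{hlw}. It uses spectral
averaging (Ref.~\cite{ch}, Corollary~4.2): for Hermitean $A$, for $B\ge0$,
a unit vector $v$ and a Borel set $\Omega$,
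\[
\int{\rm d}y\,(v|B^{1/2}1_\Omega(A+yB)B^{1/2}v)\le|\Omega|\;.
\]
We write $H=A+yB$ with $y=\sigma(v_k|Wv_k)$ and $B=J_k(|v_k)(v_k|)$. Then
$y$ is Gaussian with variance $\sigma^2$ and independent of $A$, and
$Bv_m=v_m$. By invariance, $\av\rho(\Omega)=\av{(v_m|1_\Omega(H)v_m)}$.
Hence $\av\rho(\Omega)\le(2\pi\sigma^2)^{-1/2}|\Omega|$, and this bound
passes to the limit.

The remaining statements rest on the following estimate. For every
$\eta>0$ there is a constant $C$ such that, for all large $L$ and all real
$t$,
\begin{equation}
e^{\sigma^2t^2/2}\le\av{\tr{e^{tH}}}\le
C\,e^{(1+\eta)\sigma_\infty^2t^2/2}\;.
\label{mgf}
\end{equation}
For the lower bound, consider the Gaussian field $h(g)=(gv_m|Hgv_m)$. Its
covariance is $\sigma^2|K_k(g,g')|^2$. Equation~(\ref{res}) and Jensen's
inequality give $\tr{e^{tH}}\ge\int{\rm d}g\,e^{th(g)}$, and we average.

For the upper bound we localize $H$ in phase space, in the spirit of the
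IMS localization formula for Schr\"odinger operators. Take $r$ fixed points
$\zeta^1,\ldots,\zeta^r$ in the rescaled chart, and let $\chi$ be the sum
of the projectors on the corresponding coherent states in $\cH_m$. By
Eq.~(\ref{Phi}), $\Tr\chi\Phi(\chi)=\sigma^2\Tr(\Tr_k\chi)^2$.
Equation~(\ref{taylor}) then gives
\[
\frac{\Tr\chi\Phi(\chi)}{\Tr\chi^2}\to
\frac{\sum_{i,i'}\prod_\alpha(1-x_\alpha)
\exp\{-(1-x_\alpha)|\zeta^i_\alpha-\zeta^{i'}_\alpha|^2\}}
{\sum_{i,i'}\prod_\alpha\exp\{-|\zeta^i_\alpha-\zeta^{i'}_\alpha|^2\}}\;.
\]
The kernels in numerator and denominator have the same integral. Given
$\delta>0$, we may therefore take the points to be a fine grid in a large
cube, such that the ratio exceeds $1-\delta$ for all large $L$. The number
$r$ does not depend on $L$.

Put $\chi_g=g\chi g^{-1}$ and
\begin{equation}
\Psi(X)=\frac{N}{\Tr\chi^2}\int{\rm d}g\,\chi_gX\chi_g\;.
\end{equation}
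This map is completely positive and commutes with $G$. By Schur's lemma it
preserves the unit matrix and the trace. It is therefore a contraction for
$\|\cdot\|$. Moreover,
$\av{\tr{H\Psi(H)}}=\Tr\chi\Phi(\chi)/\Tr\chi^2\ge1-\delta$. The Gaussian
matrix $B=H-\Psi(H)$ thus has $\av{\|B\|^2}\le2\delta$. By invariance,
$\av{B^2}$ is a multiple of the unit matrix, and Eq.~(\ref{khi}) gives
\begin{equation}
\av{\tr{e^{tB}}}\le e^{\delta t^2}\;.
\label{rest}
\end{equation}

Let $P_g$ project on the range of $\chi_g$, and let $\lambda_g$ be the
operator norm of $P_gHP_g$. For a unit vector $\psi$, the measure
$(N/\Tr\chi^2)(\psi|\chi_g^2\psi)\,{\rm d}g$ has total mass one, and
$(\psi|\Psi(H)\psi)$ is at most the mean of $\lambda_g$ in this measure. We
apply Jensen's inequality and sum over an eigenbasis of $\Psi(H)$. For
$t\ge0$ this yields $\tr{e^{t\Psi(H)}}\le\int{\rm d}g\,e^{t\lambda_g}$.

We have $\av{\lambda_g^2}\le\Tr P_g\av{H^2}\le r$. Also, $\lambda_g$ is a
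function of $W$ with Lipschitz constant $\sigma$ in the Hilbert--Schmidt
norm. Gaussian concentration~\cite{blm} gives
\begin{equation}
\av{\tr{e^{t\Psi(H)}}}\le\exp\{t\sqrt r+\sigma^2t^2/2\}\;.
\label{loc}
\end{equation}
Since $\tr{e^X}$ is convex in $X$, we have for $0<\xi<1$
\[
\tr{e^{tH}}\le(1-\xi)\,\tr{e^{t\Psi(H)/(1-\xi)}}+\xi\,\tr{e^{tB/\xi}}\;.
\]
We choose $\xi$ with $(1-\xi)^{-2}<1+\eta$, and then
$\delta=\xi^2\sigma_\infty^2/2$. Equations~(\ref{rest}) and~(\ref{loc})
prove the upper bound in Eq.~(\ref{mgf}) for $t\ge0$. Negative $t$ follow
because $-H$ has the law of $H$.

By Eq.~(\ref{khi}), the exponential moments of $\av\rho$ converge to those
of $\nu$. Equation~(\ref{mgf}) thus gives
$\ln\int e^{tE}{\rm d}\nu\sim\sigma_\infty^2t^2/2$ for $|t|\to\infty$. The
G\"artner--Ellis theorem~\cite{dz} turns this into Eq.~(\ref{tail}).

Let $E_{\max}$ be the largest eigenvalue. From
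$e^{tE_{\max}}\le N\tr{e^{tH}}$ and Eq.~(\ref{mgf}) we get, for $E>0$,
\[
{\rm Prob}\,(E_{\max}\ge E)\le
CN\exp\Bigl\{-\frac{E^2}{2(1+\eta)\sigma_\infty^2}\Bigr\}\;.
\]
This is the upper bound in part (iii).

For the lower bound we use $E_{\max}\ge\max_gh(g)$. If all $x_\alpha>0$,
then $k_i\ge cL$. For fixed $R$, the manifold $G/G_0$ contains a number of
order $L^{|\Delta|}$, hence of order $N$, of points with mutual distances
at least $R/\sqrt L$. By Eq.~(\ref{decay}), the values of $h$ at these
points have correlation coefficients below any given $\eta$ if $R$ is
large. By Slepian's inequality~\cite{lt}, their maximum is stochastically
larger than that of the variables
$\sigma(\sqrt{1-\eta}\,y_i+\sqrt\eta\,y_0)$, with independent standard
Gaussians $y_i$. The latter maximum is
$(1+{\rm o}(1))\,\sigma\sqrt{2(1-\eta)\ln N}$ in probability. The lowest
eigenvalue is treated by symmetry. This completes the proof of
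Theorem~\ref{T2}.

For Bosonic EGUE($k$) with $l$ fixed, $k\to\infty$ and $\limsup k/m<1$, we
conclude that the ground--state energy is, in probability,
\begin{equation}
E_{\min}=-(1+{\rm o}(1))\sqrt{2(l-1)\,(1-k/m)^{l-1}\ln k}\;.
\label{gs}
\end{equation}
Along subsequences on which $k/m$ has a positive limit, this is part (iii).
If $k/m\to0$, the embedding of $W$ factors through the space of $2k$
particles, as in Section~\ref{mom}. The second step of the embedding is
positive and preserves the unit matrix. The spectrum of $H/\sigma$ thus
lies between the extreme eigenvalues of $H/\sigma$ for $m=2k$, to which
part (iii) applies. The opposite bound involves only $h/\sigma$, which does
not depend on $m$. The proof also shows that a pure condensate
$z^{\otimes m}$ attains the energy~(\ref{gs}) to leading order.

\section{Discussion and Conclusions}
\label{con}

We have determined all limiting level densities of EGUE($k$) and EGOE($k$),
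for Bosons and for Fermions up to half filling. The level density is
ergodic if and only if $k+l\to\infty$. We add three comments.

(i) The condition $2k>m$ characterizes the semicircle only in case (a). In
case (b), the transition takes place at $k^2\approx m(l+\epsilon m)/l$,
which for dense Bosons means $k\approx m/\sqrt l$. In case (c), the
semicircle requires $k/m\to1$. Likewise, the saddle point of PW, which
corresponds to a semicircle, gives the true limit for the stretched
coupling only if some $\theta_\alpha$ is infinite.

(ii) In case (c), $Q\to(1+\theta^2)^{1-l}$ and
\[
\cM_6=5+\frac{6}{(1+\theta^2)^{l-1}}+\frac{3}{(1+2\theta^2)^{l-1}}
+\frac{1}{(1+3\theta^2)^{l-1}}\;.
\]
For $0<\theta<\infty$, this exceeds the sixth moment $5+6q+3q^2+q^3$ of the
$q$--normal law with the same fourth moment. For $l=2$ and $\theta=1$, the
two values are $37/4$ and $71/8$. The difference is small, so the
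$q$--normal form can still be a good fit. The tails, however, differ in
kind: they are Gaussian by Eq.~(\ref{tail}), whereas the $q$--normal law
has bounded support for $q<1$.

(iii) Equations~(\ref{erg}) and~(\ref{four}) hold for every ensemble of the
type defined by PW. We have computed the intermediate shapes for a general
group only for the stretched coupling. Other couplings remain open, and our
results make no statement about fluctuations on the scale of the mean level
spacing.

\appendix

\section{The limits (a) and (d)}
\label{fix}

We regard $\cH_m$ as a subspace of $({\mathbb C}^l)^{\otimes m}$, with
projector $P=(1/m!)\sum_\beta\pm U_\beta$, where $U_\beta$ permutes the
factors. We may take $W$ to be the compression to $\cH_k$ of a GUE matrix
$\tilde W$ on $({\mathbb C}^l)^{\otimes k}$. For an ordered $k$--tuple $I$
of distinct factors, let $\tilde W_I$ denote $\tilde W$ acting on these
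factors. The sum over $I$ commutes with $P$, and
\begin{equation}
H=\sigma\,\frac{s!}{m!}\sum_I\tilde W_IP\;.
\label{first}
\end{equation}

In case (a), $N\sim l^m/m!$ and $\sigma^2\sim m!/(s!\,l^k)$. By
Eq.~(\ref{first}), $w(\mu)$ is a finite sum over $\beta$ and
$I_1,\ldots,I_{2n}$. Each term equals $\pm\sigma^{2n}(s!/m!)^{2n}/(Nm!)$
times $l$ raised to the number of closed index lines. With all $\tilde W$
replaced by unit matrices, the lines are the cycles of $\beta$. Each chord
produces $k$ reconnections of lines, one for each position in the tuples. A
reconnection raises the number of lines by one if it acts on a single line,
and lowers it by one otherwise.

A term thus survives the limit only if it has $m+nk$ lines, that is, if
$\beta=1$ and every reconnection splits a line. The reconnections can be
made in any order. If one of them joins different factors, we make it first
and lose a line. If two of them cross on the same factor, we make these
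first, and the second loses a line. In all other cases, every reconnection
splits a line.

The surviving terms are therefore those in which both ends of each chord
carry the same tuple, and crossing chords carry disjoint tuples. Each
contributes $(s!/m!)^n$ in the limit. This is the probability of a given
choice of $n$ independent uniform tuples, and part (a) follows.

In case (d), $\sigma\to1$, and the operator norm of $H$ is at most that of
$W$. We fix $W$, and take for $\tilde W$ its extension by zero. By
Eq.~(\ref{res}), $\tr{H^n}$ is the mean over $z$ of
$(z^{\otimes m}|H^nz^{\otimes m})$. We insert Eq.~(\ref{first}). All but a
fraction ${\rm O}(1/m)$ of the choices of $n$ tuples are pairwise disjoint,
and each such choice gives $(z^{\otimes k}|Wz^{\otimes k})^n$. This proves
part (d) for every Hermitean $W$, and hence for both ensembles. The limit
is not deterministic, since its mean is $\tr{W}$.

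\section{The orthogonal ensemble}
\label{ort}

The embeddings are real in the occupation--number basis. The Hamiltonian of
EGOE($k$) is therefore $H_{\rm O}=(H+H^T)/\sqrt2$, with $H$ from EGUE($k$).
The matrix $H^T$ has the law of $H$. The bound~(\ref{erg}) holds for
$H_{\rm O}$ with an extra factor of two. Cases (a)--(c) thus follow from the
estimate
\begin{equation}
\bigl|\,\av{\tr{H_{\rm O}^{2n}}}-\av{\tr{H^{2n}}}\,\bigr|\le
C_nN_k^{-1/4}\;,
\label{OU}
\end{equation}
which we now prove.

We expand each factor in Eq.~(\ref{wick}), and call a chord twisted if
exactly one of its ends is transposed. The terms without twisted chords sum
to $\av{\tr{H^{2n}}}$. In any other term, choose a shortest twisted chord,
and let $X$ be the product between its ends. No twisted chord has both ends
in $X$. Hence $X$ has the law of a product of untransposed copies of $H$,
and this law is SU($l$) invariant. Put $\tilde\Phi(X)=\av{HXH^T}$, with the
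average over $H$ only; exchanging $H$ and $H^T$ gives the same map. By the
Schwarz inequality, it suffices to show that
$\av{\|\tilde\Phi(X)\|^2}\le C_nN_k^{-1/2}$.

With $H'$ an independent copy of $H$ and $Z=H'H$, we have
\[
\av{\|\tilde\Phi(X)\|^2}=\av{\tr{Z^TX^\dagger ZX}}
=\sum_b\psi_b\,\av{\tr{Z^T\Pi_bZ}}\;.
\]
Here $\psi_b$ is the eigenvalue on $g_b$ of the invariant map
$Y\mapsto\av{X^\dagger YX}$. Since $\av{X^\dagger X}$ and $\av{XX^\dagger}$
are multiples of the unit matrix, the Schwarz inequality gives
$|\psi_b|\le\av{\|X\|^2}\le C_n$.

Transposition is unitary for $\|\cdot\|$. It preserves the space of
$b$--body operators, a copy of the $N_b\times N_b$ matrices, and has trace
$N_b$ there. It therefore preserves $g_b$, with trace $N_b-N_{b-1}$.

Expand $\Pi_bZ=\sum_iz_iB_i$ in an orthonormal Hermitean basis of $g_b$. In
this basis SU($l$) acts irreducibly by real orthogonal matrices. By Schur's
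lemma, $\av{z_iz_{i'}}$ is a multiple of $\delta_{ii'}$. The multiple has
modulus at most $p_b/M_b$, where $p_b=\av{\|\Pi_bZ\|^2}$. Thus
\[
\bigl|\,\av{\tr{Z^T\Pi_bZ}}\,\bigr|\le\frac{p_b}{M_b}(N_b-N_{b-1})
=\frac{p_b}{N_b+N_{b-1}}\;.
\]
For fixed $Y$ we have
$\av{|\tr{YH}|^2}=\sigma^2\|J_k^\dagger Y\|^2/N_k\le\|Y\|^2/N_k$. Taking
$Y=B_iH'$ gives $p_b\le M_b/N_k$.

We now sum over $b$. The terms with $N_b\le\sqrt{N_k}$ are bounded by the
telescoping sum of $(N_b-N_{b-1})/N_k$, which is at most $N_k^{-1/2}$. The
other terms also contribute at most $N_k^{-1/2}$, because $\sum_bp_b=1$.
This proves Eq.~(\ref{OU}).

\begin{thebibliography}{99}
\bibitem{brw} L. Benet, T. Rupp and H.A. Weidenm\"uller, Ann. Phys. 292
(2001) 67.
\bibitem{abrw} T. Asaga, L. Benet, T. Rupp and H.A. Weidenm\"uller,
cond-mat/0107363 and cond-mat/0107364.
\bibitem{pw} Z. Pluha\v r and H.A. Weidenm\"uller, Ann. Phys. 297 (2002)
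344; cond-mat/0111568.
\bibitem{mf} K.K. Mon and J.B. French, Ann. Phys. 95 (1975) 90.
\bibitem{sm} R.A. Small and S. M\"uller, arXiv:1401.0318 and
arXiv:1412.2952.
\bibitem{vk} M. Vyas and V.K.B. Kota, J. Stat. Mech. (2019) 103103.
\bibitem{es} L. Erd\H os and D. Schr\"oder, Math. Phys. Anal. Geom. 17
(2014) 441.
\bibitem{bnr} M. Berkooz, V. Narovlansky and H. Raj, arXiv:2006.13983.
\bibitem{tt} J. Tall and S. Tomsovic, arXiv:2604.14522.
\bibitem{kcv} V.K.B. Kota, N.D. Chavda and M. Vyas, arXiv:2606.29210.
\bibitem{cc} I. Charlesworth and B. Collins, Arch. Math. 116 (2021) 585.
\bibitem{lieb} E.H. Lieb, Commun. Math. Phys. 31 (1973) 327; B. Simon,
Commun. Math. Phys. 71 (1980) 247.
\bibitem{blm} S. Boucheron, G. Lugosi and P. Massart, {\it Concentration
Inequalities}, Oxford University Press, 2013.
\bibitem{buc} A. Buchholz, Math. Ann. 319 (2001) 1.
\bibitem{weg} F. Wegner, Z. Phys. B 51 (1983) 279.
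\bibitem{mp} N. Macris and J.V. Pul\'e, Discrete Math. 154 (1996) 301.
\bibitem{bhl} K. Broderix, N. Heldt and H. Leschke, J. Phys. A 24 (1991)
L825.
\bibitem{hlw} T. Hupfer, H. Leschke and S. Warzel, J. Math. Phys. 42 (2001)
5626; math-ph/0011010.
\bibitem{ch} J.-M. Combes and P.D. Hislop, J. Funct. Anal. 124 (1994) 149.
\bibitem{dz} A. Dembo and O. Zeitouni, {\it Large Deviations Techniques and
Applications}, 2nd ed., Springer, 1998.
\bibitem{lt} M. Ledoux and M. Talagrand, {\it Probability in Banach
Spaces}, Springer, 1991.
\end{thebibliography}

\end{document}
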